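# Uniqueness and global exponential stability for the nonlinear BGK equation with reservoirs at different temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlen, Esposito, Lebowitz, Marra and Mouhot proved uniqueness and exponential attraction of the non-equilibrium steady state for an essentially linear simplification of the thermostatted BGK equation. We treat the nonlinear equation itself. In dimension one we prove uniqueness and exponential convergence from arbitrarily large data, for all values of the parameters. In higher dimensions we prove the same when collisions are rare, when they are frequent, or when the temperature ratio is below a dimensional constant. In all dimensions and for all parameters, we show that a steady state with curl-free mass flux is spatially uniform. This proves, in every dimension, the uniqueness conjectured by the same authors for their model without momentum conservation.

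## 1. Introduction

Let $\Lambda=(\mathbb R/L\mathbb Z)^d$, with $dx$ normalised to have mass one. Write

$$m_{u,T}(v)=(2\pi T)^{-d/2}e^{-|v-u|^2/2T},\qquad m_T=m_{0,T}.$$

For a probability density $f$ on $\Lambda\times\mathbb R^d$ put

$$\rho=\int f\,dv,\qquad j=\rho u=\int vf\,dv,\qquad P=\rho T=\frac1d\int|v-u|^2f\,dv,\qquad M=\rho\, m_{u,T},$$

with $M=0$ where $\rho=0$. The thermostatted BGK equation of [1] is

$$\partial_tf+v\cdot\nabla_xf=\alpha(M-f)+\sum_{i=1}^r\eta_i(\rho\, m_{T_i}-f),\qquad \alpha,\eta_i,T_i>0.\tag{1}$$

Set $\eta=\sum\eta_i$, $T_\infty=\eta^{-1}\sum\eta_iT_i$ and $\Theta=\max T_i/\min T_i$. The spatially uniform steady state is

$$f_\infty=\frac{\alpha\, m_{T_\infty}+\sum\eta_i\,m_{T_i}}{\alpha+\eta}.$$

The *centred model* of [2] is (1) with $M$ replaced by the Maxwellian of mean velocity zero that has the same local mass and energy as $f$.

### Previous results

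- In [1], uniqueness and exponential convergence are proved after replacing $M$ by $\rho\,m_{\bar T(t)}$, where $\bar T(t)$ is the global temperature. As $\bar T(t)$ is explicit, that equation is linear. The absence of non-uniform steady states for (1) is conjectured there.
- In [2], for the centred model with $d=1$, uniqueness is proved for small $\alpha/\eta$ among steady states with $\rho\in L^p$, $p>1$. Stability under small perturbations is obtained for all $\alpha/\eta$. Uniqueness is conjectured for all parameters and all dimensions. The November 2026 paper [4] still reports these as the known results for this model.
- For reservoirs whose temperature varies in space, Evans and Menegaki [3] prove local uniqueness and linear stability for one-dimensional BGK with weak collisions. Evans and Pilakoutas [4] prove exponential convergence for a Boltzmann analogue, when collisions are weak in terms of Gaussian bounds on the data.
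- For exponential entropy decay in the BGK equation without reservoirs, where the H-theorem applies, see Lee [5].

### New results

A *steady state* is a time-independent probability density of finite energy that solves the equation in distributions. A *solution* is a curve $f\in C([0,\infty);L^1)$ of probability densities that satisfies (1) in Duhamel form and whose relative entropy $H(f(t)|m_{T_\infty})$ is locally bounded in $t$. Equivalently, its energy and entropy are locally bounded.

**Theorem A (all dimensions, all parameters).**

1. Every steady state of (1) whose mass flux $j$ is curl-free equals $f_\infty$. So does every steady state that depends on $x$ only through $x_1$.
2. The only steady state of the centred model is $f_\infty$.

**Theorem B (dimension one, all parameters).** Let $d=1$. Then $f_\infty$ is the only steady state of (1). There are $C,c>0$, depending only on the parameters of the equation, such that every solution satisfies

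$$\tfrac12\|f(t)-f_\infty\|_{L^1}^2\le H(f(t)|f_\infty)\le C\big(1+H(f_0|m_{T_\infty})\big)e^{-ct},\qquad t\ge0.\tag{2}$$

**Theorem C (all dimensions).** The conclusions of Theorem B hold for every $d$ and $L$ under any one of the following conditions:

- (i) $\eta>(1+d/2)(\Theta-1)\,\alpha$;
- (ii) $\alpha\ge A\eta$, where $A$ depends only on $d$ and an upper bound for $\Theta$;
- (iii) $\Theta\le1+\delta_d$, where $\delta_d>0$ depends only on $d$.

Theorem A(2) proves the uniqueness conjecture of [2], and Theorem B proves the BGK conjecture of [1] in dimension one. Theorems B and C carry the global convergence theorem of [1] over to the nonlinear BGK equation, with a rate and parameter conditions that do not depend on the data.

Two things are not done here. For (1) with $d\ge2$, large $\Theta$ and intermediate $\alpha/\eta$, we neither prove convergence nor exclude steady states with $\operatorname{curl}j\ne0$. We also do not treat the Fokker–Planck model of [1].

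*Remark on existence (not used below).* Estimate (2) applies to every solution. Solutions exist, for example, when $\langle v\rangle^qf_0\in L^\infty$ for some $q>d+2$, where $\langle v\rangle^2=1+|v|^2$. The construction is standard: delay the gain term in time, obtain uniform bounds from $\|\langle v\rangle^qM\|_\infty\le C\|\langle v\rangle^qf\|_\infty$ [6], and remove the delay by velocity averaging [7].

## 2. Normalisation

Rescale $t,x,v$ so that $\alpha+\eta=1$ and $T_\infty=1$. This changes $L$, which is arbitrary. In terms of the original parameters, put

$$a=\frac{\alpha}{\alpha+\eta},\quad b=1-a,\quad p_i=\frac{\eta_i}\eta,\quad\theta_i=\frac{T_i}{T_\infty},\quad m=m_1,\quad G=\sum p_im_{\theta_i}.$$

Then $\sum p_i\theta_i=1$ and $\Theta^{-1}\le\theta_i\le\Theta$. The equation and its uniform state become

$$(\partial_t+v\cdot\nabla_x+1)f=S:=aM+b\rho G,\qquad g=am+bG.$$

For probability densities let $H(\mu|\nu)=\int\mu\log(\mu/\nu)$, and on $\Lambda$ let $H(\rho)=H(\rho|1)$. We use the following standard facts. Relative entropy is nonnegative, jointly convex and lower semicontinuous, and it decreases under Markov kernels. It satisfies Pinsker's inequality $\|\mu-\nu\|_1^2\le2H(\mu|\nu)$, and

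$$\int\mu\varphi\le H(\mu|\nu)+\log\int\nu e^\varphi.\tag{3}$$

Define

$$B=H(m_{u,T}|m)=\tfrac12|u|^2+\tfrac d2(T-1-\log T),$$

$$\mathcal A=H(\rho),\qquad\mathcal B=\int\rho B,\qquad\mathcal M=\mathcal A+\mathcal B,\qquad Q=\int\rho\log P.$$

The functions $f$ and $M$ have the same local mass, momentum and energy. Hence $H(f|m)=H(f|M)+H(M|m)$. Together with convexity this gives

$$\mathcal M=H(M|m)\le H(f|m),\qquad H(S|m)\le\mathcal M+H(G|m).\tag{4}$$

The formula for $B$ also gives

$$\int\rho\big(|\log\rho|+|\log T|+T+|u|^2\big)\le C(1+\mathcal M).\tag{5}$$

Let $\Gamma_s$ be the density on $\Lambda$ of $sV$, where $V$ has law $G$. It is a finite mixture of heat kernels, so for some $\delta\in(0,1)$,

$$\delta\le\Gamma_s\le\delta^{-1}\qquad\text{for all }s\ge\tfrac12.\tag{6}$$

## 3. Steady states

A steady state satisfies

$$f(x,v)=\int_0^\infty e^{-s}S(x-sv,v)\,ds,\tag{7}$$

as one sees from the Fourier coefficients in $x$. By (6), $\rho>0$ almost everywhere. Then $T>0$ almost everywhere, since $f(x,\cdot)$ is a function.

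We read (7) as one free flight. Choose $X$ with law $\rho$. With probability $a$ (a *collision flight*), choose $V$ with law $m_{u(X),T(X)}$. With probability $b$ (a *reservoir flight*), choose $V$ with law $G$. Let $\tau$ be an independent exponential variable of mean one, and put $Y=X+\tau V$.

Then $(Y,V)$ has density $f$. In particular, $X$ and $Y$ have the same law. Write $\mathbb E=a\mathbb E_c+b\mathbb E_r$ for the decomposition by type of flight, and set

$$\Delta=\log\rho(Y)-\log\rho(X).$$

**Lemma 1.** Every steady state of (1) has $H(f|m)<\infty$. It is therefore a time-independent solution.

*Proof.* Write $\xi\lesssim\xi'$ if $(\xi-\xi')^+$ is integrable. If $\xi\lesssim\xi'$ and the two variables have the same law, then $\xi-\xi'$ is integrable. Indeed, after truncating both at $\pm n$, the positive and negative parts of the difference have equal means, and both parts increase with $n$.

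Let $h=\log\rho-\frac d2\log T$. The variable $\log M(Y,V)-h(Y)$ is integrable, because $\mathbb E[|V-u(Y)|^2/T(Y)]=d$. By translation invariance,

$$\mathbb E_c\frac{M(Y,V)}{M(X,V)}=\mathbb E_r\frac{M(Y,V)}{\rho(X)G(V)}=1.$$

Now $\log M\le h$, the density $G$ is bounded, and $\mathbb E\,T(X)<\infty$. Therefore $h(Y)\lesssim h(X)$ on collision flights, and $h(Y)\lesssim\log\rho(X)\lesssim h(X)$ on reservoir flights. So $h(Y)-h(X)$ is integrable.

On reservoir flights we now also have $h(X)\lesssim h(Y)\lesssim\log\rho(X)$. Thus $\int\rho|\log T|<\infty$, and consequently $\Delta$ is integrable.

Condition on a reservoir flight with $\tau\ge1$. Then $X$ still has law $\rho$, while $Y$ has a bounded density by (6). Hence $\log^+\rho(Y)$ is integrable, and so is $\log^+\rho(X)$. It follows that $\mathcal M<\infty$. Finally $H(f|m)\le H(S|m)<\infty$ by (7) and (4). ∎

**Lemma 2.** Let $R_v\rho(x)=\int_0^\infty e^{-s}\rho(x-sv)\,ds$. For every probability density $\rho$ on $\Lambda$, every $v$ and every $\kappa\in(0,1]$,

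$$H(R_{\kappa v}\rho\,|\,R_v\rho)\le H(\rho).$$

*Proof.* By heat-kernel mollification and lower semicontinuity, we may take $\rho$ smooth and positive. Put $w=R_{\kappa v}\rho$ and $z=R_vw$. Since $R_v=(1+v\cdot\nabla)^{-1}$, we have $R_v\rho=\kappa w+(1-\kappa)z$. Also

$$\int w\log z=\int(z+v\cdot\nabla z)\log z=H(z)\ge0.$$

So $H(w|z)\le H(w)\le H(\rho)$. By convexity, $H(w|R_v\rho)\le(1-\kappa)H(w|z)\le H(\rho)$. ∎

### Proof of Theorem A

**Step 1: reduction to $u=0$.** Conservation of mass gives $\operatorname{div}j=0$. From (7), $\int j=a\int j$, so $\int j=0$. If $j$ is curl-free, it is harmonic, and hence zero.

Suppose instead that $f$ depends only on $x_1$. Then $j_1$ is constant, hence zero. For $l\ge2$, multiply (7) by $v_l$ and integrate first in $v_2,\dots,v_d$. This gives

$$j_l(x_1)=a\int_0^\infty\!\!\int_{\mathbb R} e^{-s}\,j_l(x_1-sv_1)\,\bar m(x_1-sv_1,v_1)\,dv_1\,ds,$$

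where $\bar m(x_1,\cdot)$ is the $v_1$-marginal of $m_{u,T}$. So $\|j_l\|_1\le a\|j_l\|_1$, and $j=0$.

**Step 2: a constant scalar pressure.** When $u=0$ we can write $V=\sqrt\vartheta\,W$. Here $W$ is a standard Gaussian vector, independent of the other choices. On collision flights $\vartheta=T(X)$, and on reservoir flights $\vartheta=\theta_i$ with probability $p_i$. The same description holds for any steady state of the centred model, with $P=\rho T=\frac1d\int|v|^2f\,dv$.

In both cases $\int P=\mathbb E\vartheta=a\int P+b$, so $\int P=\mathbb E\vartheta=1$. Define a probability measure $\pi$ on $\Lambda$ by $\int\varphi\,d\pi=\mathbb E[\tau\vartheta\,\varphi(Y)]$. For smooth $\varphi$, Gaussian integration by parts gives

$$\int j\varphi=\mathbb E[\sqrt\vartheta\,W\varphi(Y)]=\mathbb E[\tau\vartheta\,\nabla\varphi(Y)].$$

Thus $j=-\nabla\pi$. Since $\operatorname{div}j=0$, the measure $\pi$ is harmonic, so $\pi=dx$. That is,

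$$\mathbb E[\tau\vartheta\,\varphi(Y)]=\int\varphi\qquad\text{for all measurable }\varphi\ge0.\tag{8}$$

In particular, a steady state of the centred model has $j=0$, so it is a steady state of (1) with $u=0$. It remains to show that such a state equals $g$. By Lemma 1 and (5), the variables $\log\rho(X)$ and $\log P(X)$ are integrable, and $\mathbb E\Delta=0$.

**Step 3: $Q\le0$, with equality only if $\rho=1$.** On collision flights put $s=\tau\sqrt{T(X)}$. Then $Y=X+sW$, and $(X,s,W)$ has density $\rho(x)T(x)^{-1/2}e^{-s/\sqrt{T(x)}}m(W)$. Define

$$Z=\frac{\rho(Y)^{3/2}e^{-s\sqrt{\rho(Y)}}}{\rho(X)T(X)^{-1/2}e^{-\tau}}.$$

Translating in $x$ and then integrating in $s$ gives $\mathbb E_cZ=\int\rho=1$. Hence $\mathbb E_c\log Z\le0$. On the other hand,

$$2\log Z=3\Delta+\log P(X)+2\tau-2\tau\sqrt{\vartheta\rho(Y)}\ \ge\ 3\Delta+\log P(X)+\tau-\tau\vartheta\rho(Y).$$

We also have $\mathbb E_re^\Delta=1$, so $\mathbb E_r\Delta\le0$, and therefore $\mathbb E_c\Delta\ge0$. It follows that $Q\le\mathbb E_c[\tau\vartheta\rho(Y)]-1$. Applying (8) with $\varphi=\rho$, we get

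$$aQ\le-b\big(\mathbb E_r[\tau\vartheta\rho(Y)]-1\big).$$

On a reservoir flight, given $(\tau,\vartheta)$, the law of $Y$ is $\chi*\chi*\rho$. Here $\chi$ is the periodised centred Gaussian of variance $\tau^2\vartheta/2$. The conditional mean of $\rho(Y)$ is thus $\|\chi*\rho\|_2^2$, and

$$aQ\le-b\,\mathbb E_r\big[\tau\vartheta\,\|\chi*\rho-1\|_2^2\big].$$

Convolution with $\chi$ is injective, so the claim follows.

**Step 4: $Q\ge0$.** Conditionally on $(X,\vartheta)$, the three variables

$$(|W|^2-d)\varphi(Y),\qquad\tau V\cdot\nabla\varphi(Y),\qquad(\tau-1)\varphi(Y)$$

have the same mean, by integration by parts in $W$ and in $\tau$. Hence

$$d\int P\varphi=\mathbb E[\vartheta|W|^2\varphi(Y)]=\mathbb E[\vartheta(d-1+\tau)\varphi(Y)].$$

By (8), this says

$$P=\frac1d+\frac{d-1}d\,\Pi,\qquad\text{where }\int\Pi\varphi=\mathbb E[\vartheta\varphi(Y)].\tag{9}$$

Let $K$ be the Markov kernel sending $x$ to the law of $x+\tau\sqrt{T(x)}\,W$. Then

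$$\rho=aK\rho+bk,\qquad\Pi=aKP+bk',$$

where $k=\mathbb E\,R_{\sqrt\theta W}\rho$ and $k'=\mathbb E\,R_{\sqrt{\theta'}W}\rho$. The variables $\theta$ and $\theta'$ are independent of $W$ and take the value $\theta_i$ with probabilities $p_i$ and $p_i\theta_i$ respectively.

The second law has an increasing density with respect to the first. So we may couple them with $\theta\le\theta'$. Lemma 2 and convexity then give $H(k|k')\le H(\rho)$. By (9) and convexity again,

$$H(\rho|P)\le\frac1dH(\rho)+\frac{d-1}d\big(aH(\rho|P)+bH(\rho)\big).$$

All terms are finite, so $H(\rho|P)\le H(\rho)$. This is exactly $Q\ge0$.

Steps 3 and 4 give $\rho=1$. Then $H(1|P)\le0$, so $P=1$. Thus $S=g$, and $f=g$ by (7). ∎

## 4. The evolution problem in any dimension

By Lemma 1, uniqueness in Theorems B and C follows from (2). Fix a solution and put $N=1+H(f_0|m)$. Constants $C$ do not depend on the solution.

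We write

$$\varphi_s(t,x,v)=\varphi(t-s,x-sv,v),\qquad X^*(t)=\int_0^te^{-s}X(t-s)\,ds.$$

### 4.1 Splitting by the last interaction

Duhamel's formula reads $f=aF+bGw$, where

$$F=e^{-t}f_0(x-tv,v)+\int_0^te^{-s}M_s\,ds,\qquad w=e^{-t}\frac{f_0(x-tv,v)}{G(v)}+\int_0^te^{-s}\rho_s\,ds.$$

The functions $F$, $Gw$ and $k:=\int Gw\,dv$ are probability densities.

Let $\mathcal E=\frac1d\iint|v|^2f$. By (3), $\mathcal E(0)\le CN$. Integrating the formulas above gives

$$\mathcal E(t)-1=e^{-bt}(\mathcal E(0)-1),\qquad\frac1d\iint|v|^2Gw-1=e^{-t}(\mathcal E(0)-1).\tag{10}$$

Since $|\log(G/m)|\le C\langle v\rangle^2$, we have $H(f_0|G)\le CN$. Convexity yields

$$H(F|m)\le Ne^{-t}+\mathcal M^*,\qquad H(Gw|G)\le CNe^{-t}+\mathcal A^*,\tag{11}$$

$$H(f|g)\le CNe^{-t}+a\mathcal M^*+b\mathcal A^*.\tag{12}$$

Likewise, (4) gives $\mathcal M\le H(f|m)\le\mathcal M^*+CN$. Since $(\mathcal M^*)'=\mathcal M-\mathcal M^*$, it follows that

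$$\mathcal M(t)\le CN(1+t).\tag{13}$$

For $t\ge1$, (6) gives $\rho\ge bk\ge b\delta(e^{-1/2}-e^{-1})$. Hence, for a constant $c_0$ independent of the solution,

$$w\ge c_0>0\qquad\text{for }t\ge2.\tag{14}$$

### 4.2 Inequalities up to boundary terms

Put

$$\mathcal K(t)=\mathcal M(t)+\int_0^\infty e^{-|t-s|}\mathcal M(s)\,ds+Ne^{-bt}.$$

For locally integrable functions of time, write $X\preceq Y$ if

$$\int_{t_1}^{t_2}(X-Y)\,dt\le C\big(\mathcal K(t_1)+\mathcal K(t_2)\big)\qquad\text{for all }2\le t_1\le t_2.$$

This relation is transitive, and it is preserved by sums and positive multiples. It holds whenever $X\le Y+CNe^{-bt}$.

If $0\le X\le\mathcal M$ and $0\le\omega(s)\le e^{-s}$, then

$$\int_0^t\omega(s)X(t-s)\,ds\preceq\Big(\int_0^\infty\omega\Big)X.\tag{15}$$

In particular $X^*\preceq X$. To prove (15), extend $X$ by zero to negative times. Then $\int_{t_1}^{t_2}(X(t-s)-X(t))\,dt\le\int_{t_1-s}^{t_1}X$, and the integral of the right side against $e^{-s}ds$ is $X^*(t_1)\le\mathcal K(t_1)$.

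By (6) and convexity, $H(\Gamma_s*\rho)\le(1-\delta)H(\rho)$ for $s\ge\frac12$. For all $s$ we have $H(\Gamma_s*\rho)\le H(\rho)$. Therefore

$$H(k)\le Ne^{-t}+\int_0^te^{-s}\big(1-\delta1_{s\ge1/2}\big)\mathcal A(t-s)\,ds.$$

With $\gamma=\delta e^{-1/2}$, (15) gives

$$H(k)\preceq(1-\gamma)\mathcal A.\tag{16}$$

**Lemma 3.** If $\mathcal B\preceq0$, then (2) holds.

*Proof.* By convexity, (11) and (16),

$$\mathcal A\le aH(F|m)+bH(k)\preceq a(\mathcal A+\mathcal B)+b(1-\gamma)\mathcal A.$$

So $b\gamma\mathcal A\preceq a\mathcal B\preceq0$, and $\mathcal M\preceq0$. The proof of (15) applies equally to forward averages, so $\mathcal K\preceq3\mathcal M\preceq0$.

Fix $t_1\ge2$. For the constant $C$ in $\mathcal K\preceq0$, the function $y(t)=\int_{t_1}^t\mathcal K-C\mathcal K(t_1)$ satisfies $y\le Cy'$ almost everywhere. If $y$ were ever positive, it would grow exponentially, contradicting (13).

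Hence $U(t)=\int_t^\infty\mathcal K$ satisfies $U\le C\mathcal K=-CU'$ on $[2,\infty)$. Since $\mathcal K(2)\le CN$, we get $U(t)\le CNe^{-ct}$.

For $t'\ge t$ we have $\mathcal K(t')\ge e^{-(t'-t)}\mathcal M^*(t)$. So $\mathcal M^*\le U$, and (12) gives (2) for $t\ge2$. For $t\le2$, use (12) and (13). ∎

### 4.3 The entropy balance

For $t\ge2$ put $\mu=M/m$ and $n=\sqrt\mu$, and define

$$\Phi=\iint(Gw-M)\log\mu,\qquad\mathcal D=\int_0^te^{-s}\iint(n-n_s)^2\,m\,dx\,dv\,ds.$$

By (5), $\iint(f+M)|\log\mu|$ is locally bounded in time. As $aF\le f$ and $bGw\le f$, the integrals below converge absolutely.

**Lemma 4.** We have $a\mathcal D\preceq b\Phi$. In particular, $0\preceq\Phi$.

*Proof.* Let $\phi(z)=z\log z-z+1$, and recall that $\phi(z)\ge(\sqrt z-1)^2$. For $\mu'\ge0$,

$$(\mu-\mu')\log\mu=\phi(\mu)-\phi(\mu')+\mu\,\phi(\mu'/\mu)\ge\phi(\mu)-\phi(\mu')+(\sqrt\mu-\sqrt{\mu'})^2.$$

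Apply this to $\mu'=\mu_s$ with weight $e^{-s}ds$, and to $\mu'=f_0(x-tv,v)/m$ with weight $e^{-t}$. Integration against $m$ gives

$$\iint(M-F)\log\mu\ge\mathcal M-\mathcal M^*-Ne^{-t}+\mathcal D.$$

At each $(t,x)$, the function $\log\mu$ is a combination of $1$, $v$ and $|v|^2$. So $\iint(M-f)\log\mu=0$, which means $a\iint(M-F)\log\mu=b\Phi$. Now use (15). ∎

We will also use

$$\int(k-\rho)\log\rho=H(k)-\mathcal A-H(k|\rho).\tag{17}$$

## 5. Proof of Theorem B

Let $d=1$. We correct the entropy balance with two functionals. The first is a periodic, damped form of the interaction functional of Bony [8] and Cercignani [9]. Choi and Song [10] recently used such a functional in the existence theory for BGK.

**Lemma 5.** We have $\int\rho P-1\preceq0$. Consequently $Q\preceq0$.

*Proof.* With $E=\int v^2f\,dv$, the moment equations are

$$\partial_t\rho+\partial_xj=0,\qquad\partial_tj+\partial_xE=-bj.$$

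Let $\psi$ be the primitive of $\rho-1$ with mean zero, and put $\mathcal I=\int\psi j-\frac b2\int\psi^2$. Then $\partial_t\psi=-j+\int j$. If the moments are smooth in $x$, it follows that

$$\mathcal I'=\int(\rho E-j^2)-\mathcal E+\Big(\int j\Big)^2.$$

In general, mollify $f$ in $x$. This preserves the moment equations and the inequality $\rho E-j^2\ge0$. As the mollification is removed, $\psi$ converges uniformly and $j$ converges in $L^1$. Since $\rho E-j^2=\rho P$, Fatou's lemma gives

$$\int_{t_1}^{t_2}\Big(\int\rho P-\mathcal E\Big)dt\le\mathcal I(t_2)-\mathcal I(t_1).$$

We have $\|\psi\|_\infty\le L\|\rho-1\|_1\le L\sqrt{2\mathcal A}$ and $\|j\|_1\le\sqrt{2\mathcal B}$. So $|\mathcal I|\le C\mathcal M$, and (10) proves the first claim. The second follows from $\log P\le P-1$. ∎

The second functional is an energy-weighted logarithm of $w$.

**Lemma 6.** Let $q=\int Gv^2w^{-1}\,dv$. Then $\int\rho q-1\preceq0$.

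*Proof.* Put $\mathcal J=\iint Gv^2\log w$. Along almost every characteristic, $w$ is absolutely continuous with derivative $\rho-w$. By (14), the chain rule applies for $t\ge2$ and gives

$$\mathcal J'=\iint Gv^2\,\frac{\rho-w}w=\int\rho q-1.$$

It remains to show that $|\mathcal J|\le C\mathcal K$. For $w\ge c_0$ we have $|\log w-(w-1)|\le C(\sqrt w-1)^2$. By (10), $|\iint Gv^2(w-1)|\le CNe^{-t}$. The function $(\sqrt z-1)^2$ is convex, and it is bounded by both $1+z$ and $\phi(z)$. The formula for $w$ therefore gives

$$\iint Gv^2(\sqrt w-1)^2\le CNe^{-t}+\mathcal A^*\le C\mathcal K.\qquad∎$$

Now put $\mathsf e=\int Gw\,(v-u)^2\,dv$. We have

$$2\log\mu=3\log\rho-\log P-\frac{\rho(v-u)^2}P+v^2.$$

Using (10) for the last term, we obtain

$$2\Phi\le3\int(k-\rho)\log\rho+Q+1-\int\Big(k\log P+\frac{\rho\,\mathsf e}P\Big)+CNe^{-bt}.\tag{18}$$

The density $G$ has mean zero and variance one. By Cauchy–Schwarz,

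$$\mathsf e\,q\ge\Big(\int G\,v(v-u)\,dv\Big)^2=1.$$

Combining this with $z\ge1+\log z$ for $z=\rho/(k\sqrt P)$ gives

$$\frac{\rho\,\mathsf e}P+\rho q\ \ge\ \frac{2\rho}{\sqrt P}\ \ge\ 2k-2k\log\frac k\rho-k\log P.$$

Insert this and (17) into (18):

$$2\Phi\le3\big(H(k)-\mathcal A\big)-H(k|\rho)+Q+\Big(\int\rho q-1\Big)+CNe^{-bt}.$$

Lemma 4, Lemma 6 and (16) now give

$$3\gamma\mathcal A\preceq Q.$$

By Lemma 5, this implies $\mathcal A\preceq0$. Since $\mathcal A\ge0$, it also implies $-Q\preceq0$. Finally,

$$2\mathcal B=\int\rho\,(u^2+T-1-\log T)=(\mathcal E-1)+\mathcal A-Q\preceq0.$$

Lemma 3 completes the proof. ∎

## 6. Proof of Theorem C

Write $\ell=\log(m_{u,T}/m)$.

### 6.1 Case (i)

Put $\lambda=\big(1+(1+d/2)(\Theta-1)\big)^{-1}$. Condition (i) says exactly that $\lambda>a$.

**Lemma 7.** For all $u\in\mathbb R^d$ and $T>0$, we have $\int g\,e^{\lambda\ell}\,dv\le1$.

*Proof.* Write $g=\mathbb E\,m_\theta$. Here $\mathbb E\theta=1$, any two values of $\theta$ have ratio at most $\Theta$, and $\lambda\theta\le\lambda\Theta\le1$.

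Put $\beta=1/T$ and $D=1+\lambda\theta(\beta-1)>0$. A Gaussian integral gives

$$\int m_\theta\,e^{\lambda\ell}=\beta^{\lambda d/2}D^{-d/2}\exp\Big(-\frac{\lambda\beta(1-\lambda\theta)}{2D}|u|^2\Big).$$

So it suffices to show that $\Psi(\beta)=\beta^{\lambda d/2}\,\mathbb ED^{-d/2}$ is maximal at $\beta=1$. With $\omega=D^{-1-d/2}$,

$$\Psi'(\beta)=\tfrac{\lambda d}2\,\beta^{\lambda d/2-1}\Big(\mathbb E[(1-\theta)\omega]-(1-\lambda)(\beta-1)\,\mathbb E[\theta\omega]\Big).\tag{19}$$

Take two values $\theta<\theta'$, with corresponding $D,D'$ and $\omega,\omega'$. Then $D\ge1-\lambda\theta\ge1-\theta/\theta'$. Bernoulli's inequality gives

$$|\omega-\omega'|\le(1+\tfrac d2)(\omega+\omega')\frac{|D-D'|}{\max(D,D')}\le(1+\tfrac d2)(\omega+\omega')\,\lambda\,|\beta-1|\,\theta'.$$

Since $\theta'-\theta\le(\Theta-1)\theta$ and $(1+\frac d2)(\Theta-1)\lambda=1-\lambda$, it follows that

$$|\theta'-\theta|\,|\omega-\omega'|\le(1-\lambda)\,|\beta-1|\,\theta\theta'(\omega+\omega').$$

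Averaging over independent copies $\theta,\theta'$ gives

$$|\mathbb E[(1-\theta)\omega]|\le(1-\lambda)\,|\beta-1|\,\mathbb E[\theta\omega].$$

By (19), $(\beta-1)\Psi'(\beta)\le0$, as required. ∎

At each $x$, apply (3) to $f/\rho$ and $g$ with $\varphi=\lambda\ell$. Lemma 7 gives $\lambda\rho B\le\int f\log(f/\rho g)\,dv$. Integrating in $x$ and using (12) and (15),

$$\mathcal A+\lambda\mathcal B\le H(f|g)\preceq\mathcal A+a\mathcal B.$$

As $\lambda>a$, we get $\mathcal B\preceq0$, and Lemma 3 applies.

### 6.2 Case (ii)

Numbered constants in this subsection depend only on $d$ and an upper bound for $\Theta$. Define

$$\mathcal R=\int_0^te^{-s}\iint G\langle v\rangle^2(\sqrt{\rho_s}-\sqrt\rho)^2\,dx\,dv\,ds.$$

**Lemma 8.** We have $\Phi\preceq-\frac12\mathcal B+C_1\mathcal R$.

*Proof.* Let $y=\sqrt w-\sqrt\rho$. We claim that, at each $(t,x)$,

$$\int Gw\,\ell\,dv\le\int Gw\log\frac wk\,dv+\frac12\rho B+C_1\int G\langle v\rangle^2y^2\,dv.\tag{20}$$

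The first term on the right is nonnegative. Choose $C_2>0$ with $\log(G/m)\le C_2\langle v\rangle^2$, and put $B_0=4(d+1)C_2$.

Suppose $B\ge B_0$, and write $\ell=\log(m_{u,T}/G)+\log(G/m)$. By (3), the first summand contributes at most $\int Gw\log(w/k)$. Since $w\le2\rho+2y^2$, the second contributes at most $2(d+1)C_2\rho+2C_2\int G\langle v\rangle^2y^2$. This proves (20) in this case.

Suppose $B\le B_0$. Then $(u,T)$ lies in a compact subset of $\mathbb R^d\times(0,\infty)$, on which $B$ is comparable to $|u|^2+|T-1|^2$. Hence $|\ell|\le C_3\sqrt B\,\langle v\rangle^2$. The densities $G$ and $m$ have the same moments up to order two, so $\int G\ell=\int m\ell\le0$. Therefore

$$\int Gw\,\ell\le\int G(w-\rho)\ell\le C_3\sqrt B\int G\langle v\rangle^2\big(2\sqrt\rho\,|y|+y^2\big).$$

Young's inequality gives (20).

Now $\Phi=\int(k-\rho)\log\rho-\mathcal B+\iint Gw\,\ell$. The function $w\mapsto(\sqrt w-\sqrt\rho)^2$ is convex and at most $w+\rho$, so $\iint G\langle v\rangle^2y^2\le\mathcal R+CNe^{-t}$. By (17) and (20),

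$$\Phi\le H(Gw|G)-\mathcal A-\tfrac12\mathcal B+C_1\mathcal R+CNe^{-t}.$$

Finally, $H(Gw|G)\preceq\mathcal A$ by (11) and (15). ∎

The next lemma applies the frequency splitting of velocity averaging [7] to $\sqrt{M/m}$.

**Lemma 9.** For each $\varepsilon>0$ there is $\kappa=\kappa(d,\varepsilon)\in(0,1)$ such that

$$\mathcal R\preceq C_4\big(\varepsilon\mathcal B+\kappa^{-2}\mathcal D\big),\qquad C_4=16\int G\langle v\rangle^4\,dv.$$

*Proof.* Let $\|\cdot\|$ be the norm of $L^2(m\,dv)$. Let $\mathsf P$ be the orthogonal projection onto polynomials of degree less than $J$.

*Choice of $J$.* The Hermite expansion gives $\|(1-\mathsf P)\varphi\|^2\le J^{-1}\|\nabla_v\varphi\|^2$. Hence

$$\|(1-\mathsf P)e^{\ell/2}\|^2\le\min\Big\{1,\ \frac{|u|^2+d(T-1)^2/T}{4J}\Big\}.$$

On the compact set $\{B\le1/\varepsilon\}$, the numerator is at most a constant times $B$. Outside that set, $1\le\varepsilon B$. Since $n=\sqrt\rho\,e^{\ell/2}$, we can therefore fix $J=J(d,\varepsilon)\ge1$ such that

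$$\|(1-\mathsf P)n\|^2\le\varepsilon\rho B.\tag{21}$$

*Choice of $\kappa$.* For a space-time frequency $\zeta=(\omega,\xi)\ne0$, let

$$\Sigma=\{v:|\omega+\xi\cdot v|\le\kappa|\zeta|\}.$$

Its $m$-measure tends to zero with $\kappa$, uniformly in $\zeta$. Indeed, if $|\xi|\ge\sqrt\kappa\,|\zeta|$, then $\Sigma$ is a slab of width at most $2\sqrt\kappa$. Otherwise $|v|\ge(\sqrt{1-\kappa}-\kappa)/\sqrt\kappa$ on $\Sigma$.

As $\mathsf P$ has finite rank, we can fix $\kappa$ so that the operator $\mathsf P1_\Sigma$ has norm at most $\frac12$ for every $\zeta\neq0$. Then

$$\|\varphi\|\le\|(1-\mathsf P)\varphi\|+\tfrac12\|\varphi\|+\|1_{\Sigma^c}\varphi\|.$$

Let $\sigma(z)=z^2/(1+z^2)$. Off $\Sigma$ we have $\sigma(|\zeta|)\le\kappa^{-2}\sigma(\omega+\xi\cdot v)$. It follows that

$$\sigma(|\zeta|)\,\|\varphi\|^2\le8\|(1-\mathsf P)\varphi\|^2+8\kappa^{-2}\int\sigma(\omega+\xi\cdot v)\,|\varphi|^2\,m\,dv.\tag{22}$$

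*Plancherel.* Let $I=[t_1,t_2]$ and $h=(n-1)1_I(t)$, defined for all real $t$. This function is square integrable, since $\int\|n-1\|^2dx\le\mathcal M$. Apply (22) to its Fourier transform in $(t,x)$, and use

$$\int_0^\infty e^{-s}|1-e^{isz}|^2\,ds=2\sigma(z),\qquad\sigma(\omega+\xi\cdot v')\le\langle v'\rangle^2\sigma(|\zeta|).$$

Together with (21), this gives

$$\begin{aligned}&\int_0^\infty e^{-s}\int G(v')\langle v'\rangle^2\iint\|h(t,x)-h(t-s,x-sv')\|^2\,dx\,dt\,dv'\,ds\\&\qquad\le C_4\Big(\varepsilon\int_I\mathcal B\,dt+\kappa^{-2}\int_0^\infty e^{-s}\iiint|h-h_s|^2\,m\,dx\,dv\,dt\,ds\Big).\end{aligned}$$

Consider first the pairs of times $t$ and $t'=t-s$ that both lie in $I$. Since $\|n\|=\sqrt\rho$, the reverse triangle inequality shows that the left side dominates their contribution to $\int_I\mathcal R$. Their contribution to the last integral on the right is at most $\int_I\mathcal D$.

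Every other pair that contributes to $\int_I\mathcal R$, or to that last integral, straddles $t_1$ or $t_2$. Extend $\mathcal M$ by zero to negative times. These contributions are at most a constant times

$$\sum_{i=1,2}\iint_{t'<t_i<t}e^{-(t-t')}\big(\mathcal M(t)+\mathcal M(t')\big)\,dt\,dt'\le\mathcal K(t_1)+\mathcal K(t_2).\qquad∎$$

Enlarge $C_4$, if necessary, so that it depends only on $d$ and the bound for $\Theta$. Choose $\varepsilon=1/(4C_1C_4)$ and put $A=C_1C_4\kappa^{-2}$. Lemmas 4, 8 and 9 give

$$\frac ab\,\mathcal D+\frac12\mathcal B\ \preceq\ C_1\mathcal R\ \preceq\ \frac14\mathcal B+A\,\mathcal D.$$

If $a/b=\alpha/\eta\ge A$, then $\mathcal B\preceq0$, and Lemma 3 applies.

### 6.3 Case (iii)

Let $A$ be the constant of case (ii) for the bound $\Theta\le2$, and put

$$\delta_d=\min\Big\{1,\ \frac1{(1+d/2)A}\Big\}.$$

Suppose $\Theta\le1+\delta_d$. If $\alpha\ge A\eta$, case (ii) applies. Otherwise $\eta>\alpha/A\ge(1+d/2)(\Theta-1)\alpha$, and case (i) applies. ∎

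## References

1. E. A. Carlen, R. Esposito, J. L. Lebowitz, R. Marra, C. Mouhot, *Approach to the steady state in kinetic models with thermal reservoirs at different temperatures*, J. Stat. Phys. 172 (2018); arXiv:1609.00580.
2. E. A. Carlen, R. Esposito, J. L. Lebowitz, R. Marra, C. Mouhot, *Uniqueness of the non-equilibrium steady state for a 1d BGK model in kinetic theory*, Acta Appl. Math. 169 (2020); arXiv:1904.05142.
3. J. Evans, A. Menegaki, *Properties of non-equilibrium steady states for the non-linear BGK equation on the torus*, Ann. Inst. H. Poincaré C Anal. Non Linéaire 42 (2025), 851–893.
4. J. Evans, A. Pilakoutas, *Hypocoercivity for a thermostatted Boltzmann equation*, arXiv:2611.07999.
5. D. Lee, *Constructive trend to equilibrium for low-regularity Boltzmann and BGK equations*, arXiv:2611.23902.
6. B. Perthame, M. Pulvirenti, *Weighted $L^\infty$ bounds and uniqueness for the Boltzmann BGK model*, Arch. Rational Mech. Anal. 125 (1993), 289–295.
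7. F. Golse, P.-L. Lions, B. Perthame, R. Sentis, *Regularity of the moments of the solution of a transport equation*, J. Funct. Anal. 76 (1988), 110–125.
8. J.-M. Bony, *Solutions globales bornées pour les modèles discrets de l'équation de Boltzmann en dimension 1 d'espace*, Journées Équations aux dérivées partielles (1987).
9. C. Cercignani, *A remarkable estimate for the solutions of the Boltzmann equation*, Appl. Math. Lett. 5 (1992).
10. Y.-P. Choi, S. Song, *Global large-data solutions for the BGK equation with physical collision frequency in a slab*, arXiv:2610.08658.
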